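\documentclass{elsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\begin{document}
\begin{frontmatter}
\title{The exact speed range of non-monotone fronts and sharp global stability in a reaction-diffusion equation with delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $u_t=\Delta u-u+g(u(t-h,x))$ with a unimodal birth function $g$ and a positive equilibrium $K$, in the case $g'(K)<-1$ where the delay can destabilize $K$. For Nicholson's function $g(u)=pue^{-u}$ with $p\le e^{5/2}$, and for every delay, the speeds of travelling fronts are shown to form exactly the interval $[c_*,c^*]$ predicted by the linearizations at $0$ and $K$. We also prove that $K$ is globally stable for the partial differential equation itself, in every dimension, up to its Hopf bifurcation. In particular, for $h\ge2.06$ and every $p>1$, local stability implies global stability in the diffusive Nicholson equation. For any compact family of unimodal functions with negative Schwarzian, such as the Mackey-Glass functions, both conclusions hold when $|g'(K)|\le a_0$, where $a_0>1$ depends only on the family. The proofs rest on a Liouville theorem for entire solutions.
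\end{abstract}
\end{frontmatter}

\section{Introduction}
The subject of this paper is the population model
\begin{equation}\label{pde}
u_t(t,x)=\Delta u(t,x)-u(t,x)+g(u(t-h,x)),\qquad u\ge0,
\end{equation}
with two equilibria, $0$ and $K>0$. Its best known instances are the diffusive Nicholson equation, $g(u)=pue^{-u}$, and the diffusive Mackey-Glass equation, $g(u)=pu/(1+u^n)$. A travelling front is a positive solution $u=\phi(\nu\cdot x+ct)$, $x\in\R^m$, $|\nu|=1$, $c>0$, with $\phi(-\infty)=0$ and $\phi(+\infty)=K$. We ask at which speeds fronts exist, and when a population settles at $K$.

Monotone fronts were constructed by So and Zou \cite{sz} and characterized in \cite{gt}. Faria and Trofimchuk \cite{ft} obtained non-monotone fronts for all sufficiently large $c$, assuming that $K$ attracts all positive solutions of
\begin{equation}\label{dde}
u'(t)=-u(t)+g(u(t-h)).
\end{equation}
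It was then shown in \cite{ma,tt} that positive bounded profiles with $\phi(-\infty)=0$ exist for all $c$ above a minimal speed $c_*$. For Nicholson's equation they are unique up to translation \cite{agt}. What remains is to decide whether $\phi(+\infty)=K$. Sufficient conditions, based on one-dimensional maps, were found in \cite{tt}. In the opposite direction, Trofimchuk, Tkachenko and Trofimchuk \cite{ttt} proved that there are no fronts above a speed $c^*$ determined by the linearization at $K$. When $g'(K)<-1$, these results leave a gap. The same gap for the delayed KPP-Fisher equation is discussed in \cite{ht}.

Closing it is a problem of the type ``local stability implies global stability''. For (\ref{dde}) with Nicholson's function, this implication is Smith's conjecture \cite{smith}. It was studied for functions with negative Schwarzian in \cite{ltt03,ltt02}, under conditions which do not reach the stability boundary. For example, with $a=|g'(K)|$ close to $1$, the paper \cite{ltt02} requires $h(a-1)^{1/8}$ to be small, whereas the boundary is $h(a-1)^{1/2}\approx\pi/\sqrt2$. The analogous conjecture of Wright was proved with computer assistance in \cite{bj}, and frequency-domain tests for (\ref{dde}) are developed in \cite{ar}. For the partial differential equation (\ref{pde}) less is known, because neither a comparison principle nor a Poincar\'e-Bendixson theorem is available. Yi and Zou \cite{yz} proved global attractivity in the Neumann problem for Nicholson's equation when $p\le e^2$, that is, when $|g'(K)|\le1$.

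We work under the following hypothesis.
\begin{description}
\item[{\rm\bf(H)}] $g\in C^3(\R_+,\R_+)$ has exactly two fixed points, $0$ and $K>0$, and $0<g(u)\le pu$ for $u>0$, where $p:=g'(0)>1$. It has only one critical point $x_M$, a maximum, and $Sg=g'''/g'-\frac32(g''/g')^2<0$ on $(0,\infty)\setminus\{x_M\}$.
\end{description}
Let $c_*$ be the least $c>0$ for which $z^2-cz-1+pe^{-zch}$ has a positive zero. Put $a=-g'(K)$. For $a>1$ and $\varepsilon\ge0$, define $\omega_0>0$ and $h_*(\varepsilon)$ by
\begin{equation}\label{hstar}
(1+\varepsilon^2\omega_0^2)^2+\omega_0^2=a^2,\qquad
h_*(\varepsilon)=\frac{\pi-\arcsin(\omega_0/a)}{\omega_0}.
\end{equation}
Thus $h_*(0)=\arccos(-1/a)/\sqrt{a^2-1}$ is the first Hopf value for (\ref{dde}), and $h_*(\varepsilon)$ increases to $+\infty$ with $\varepsilon$. For $a\le1$ put $h_*\equiv+\infty$. Finally, let $c^*=+\infty$ if $h\le h_*(0)$, and otherwise define $c^*$ by $h_*(1/c^*)=h$. Initial data are always continuous, bounded, non-negative and not identically zero.

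\begin{thm}\label{main1}
Let $g(u)=pue^{-u}$, $1<p\le e^{5/2}$, and $h>0$. Then:
\begin{itemize}
\item[(i)] Eq. (\ref{pde}) has a travelling front of speed $c$ if and only if $c_*\le c\le c^*$.
\item[(ii)] In any smooth bounded domain $\Omega\subset\R^m$ with Neumann boundary conditions, $K$ is globally asymptotically stable if and only if $h\le h_*(0)$.
\item[(iii)] If $h<h_*(0)$, every solution in $\R^m$ tends to $K$ as $t\to+\infty$, uniformly in $|x|\le ct$ for each $c<c_*$. The convergence is uniform in $\R^m$ if $\inf u(0,\cdot)>0$.
\end{itemize}
\end{thm}

\begin{thm}\label{main2}
Let $\mathcal G$ be a family of functions satisfying {\rm\bf(H)} which is compact in $C^3_{\rm loc}(\R_+)$. There is $a_0=a_0(\mathcal G)>1$ such that (i)--(iii) hold for all $h>0$ and all $g\in\mathcal G$ with $a\le a_0$.
\end{thm}

Theorem \ref{main2} applies to the Mackey-Glass functions with $(p,n)$ in any compact subset of $(1,\infty)\times(2,\infty)$. Since $h_*(0)$ decreases in $a$ and equals $2.057\ldots$ at $a=3/2$, we obtain a version of Smith's conjecture with diffusion.

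\begin{cor}
Consider Nicholson's equation with any $p>1$ and any $h\ge2.06$. If $K$ is linearly asymptotically stable for (\ref{dde}), then it is globally stable for (\ref{pde}) in the sense of (ii) and (iii), and fronts exist for all $c\ge c_*$. The same is true for all $g\in\mathcal G$ once $h$ exceeds a number depending only on $\mathcal G$.
\end{cor}

Fronts can also exist when $K$ is unstable for (\ref{dde}), a case outside the scope of \cite{ft}. For $p=e^{5/2}$ and $h=3$, Theorem \ref{main1} shows that their speeds fill the interval $[c_*,c^*]\approx[0.85,1.74]$.

The stability of non-monotone fronts has been studied, under various hypotheses, in \cite{lllm,mzz,st}. Our results give the following statement, in which the data may be arbitrary behind the front as long as they stay away from zero.

\begin{cor}\label{stab}
Let $g$ be as in Theorem \ref{main1}, or as in Theorem \ref{main2} with $|g'|\le p$. Let $h<h_*(0)$, and let $\phi$ be a front of speed $c>c_*$. Take $\lambda>0$ with $\lambda^2-c\lambda-1+pe^{-\lambda ch}<0$. Suppose that $|u(s,x)-\phi(\nu\cdot x+cs)|\le Ce^{\lambda\nu\cdot x}$ for $s\in[-h,0]$, and that $\liminf_{\nu\cdot x\to+\infty}u(0,x)>0$. Then $\sup_x|u(t,x)-\phi(\nu\cdot x+ct)|\to0$ as $t\to+\infty$.
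\end{cor}

We do not settle Nicholson's equation for $p>e^{5/2}$, nor the case $h=h_*(0)$ in (iii). The bound $e^{5/2}$ comes from our estimates.

Our starting point is Popov's multiplier \cite{popov}, combined with slowly varying weights of the kind used in \cite{ms}. Popov's argument alone can reach the stability boundary only if the graph of $g$ lies between the horizontal line and the tangent at $K$. This fails whenever $g''(K)\ne0$, and a cubic term of indefinite sign is then left in the energy identity. We remove it by pairing the solution with its shift by about half the critical period. The sum of the two cubes is divisible by the sum of the two values, and that sum is controlled by the linear part of the equation.

Section 2 proves the frequency inequality which gives this control. Section 3 derives the energy identity and a Liouville theorem under a pointwise condition on $g$. Section 4 verifies that condition for Nicholson's function, and Section 5 treats general functions with negative Schwarzian. The results stated above are deduced in Section 6.

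\section{A frequency inequality}
For $\omega\in\R$ and $k\ge0$, set
$$
H(\omega,k)=\frac{ae^{-i\omega h}}{1+\varepsilon^2\omega^2+k+i\omega}.
$$

\begin{lem}\label{freq}
Let $1<a\le3/2$, $\varepsilon\ge0$ and $0<h\le h_*(\varepsilon)$. There are $\vartheta,\tau>0$ such that, for all $\omega$ and $k$,
\begin{equation}\label{fa}
\Gamma:=1+\Re[(1+i\vartheta\omega)H]+\tfrac12|1+H|^2\ \ge\ \tfrac34\cos^2(\omega\tau/2),
\end{equation}
\begin{equation}\label{fb}
|\cos(\omega\tau/2)|\le2|1+H|,\qquad|\vartheta\omega H|\le0.36.
\end{equation}
If $h<h_*(\varepsilon)$, then also $\inf|1+H|>0$.
\end{lem}

\begin{pf}
By symmetry we may take $\omega=\xi\omega_0$ with $\xi\ge0$. Put
$$
r=1/a,\qquad b=\varepsilon^2\omega_0^2/a,\qquad\gamma=\arcsin(\omega_0/a).
$$
Then $\cos\gamma=r+b$, $r\ge2/3$, $0\le b\le1/3$ and $0<\gamma\le\arccos(2/3)<0.842$. Define
$$
N=\sin^2\gamma+2b\cos\gamma,\qquad D=\pi-\gamma+(r-b)\sin\gamma,\qquad\theta=N/D,
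$$
and take $\vartheta=\theta/\omega_0$, $\tau=h+\gamma/\omega_0$. We have $0<N\le1+\cos^2\gamma-\frac43\cos\gamma\le\frac23$. Also $D\ge\pi-\gamma+(\frac43-\cos\gamma)\sin\gamma$, and this expression decreases on our range of $\gamma$. Hence
$$
2.79<D\le\pi,\qquad\theta<0.24.
$$

Write $P=r+b\xi^2+rk+i\xi\sin\gamma=\rho e^{i\alpha}$, where $0\le\alpha<\pi/2$. Direct computation gives
$$
\Re(Pe^{-i\gamma})\ge1+N(\xi-1),\qquad
\Im(Pe^{-i\gamma})\le(\xi-1)(r-b)\sin\gamma.
$$
It follows that $\alpha-\gamma\le(\xi-1)(r-b)\sin\gamma$. For $\xi\ge1$, this is seen by estimating $\tan(\alpha-\gamma)$. For $\xi\le1$ we may take $k=0$, since $\alpha$ decreases in $k$; then $\rho\le1$, and we estimate $\sin(\gamma-\alpha)$.

Set
$$
w=\rho-1,\qquad\psi=\omega h+\alpha-\pi,\qquad\delta=\xi\gamma-\alpha,\qquad\mu=\theta\xi,
$$
$$
\sigma=|\sin(\psi/2)|,\qquad\beta=|\cos(\omega\tau/2)|=|\sin((\psi+\delta)/2)|.
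$$
As $\omega_0h_*=\pi-\gamma$, we have shown that
\begin{equation}\label{lin}
w\ge N(\xi-1),\qquad-\pi\le\psi\le D(\xi-1)-\omega(h_*-h).
\end{equation}
Moreover $H=-e^{-i\psi}/\rho$, so that
\begin{equation}\label{rg}
\rho\Gamma=\frac{3\rho}2+\frac1{2\rho}-2\cos\psi-\mu\sin\psi
=w+\frac{w^2}{2\rho}+4\sigma^2-\mu\sin\psi.
\end{equation}
We prove $\Gamma\ge\frac34\beta^2$ in four cases.

{\it Case 1: $\xi\le1$.} Both $\psi$ and $\psi+\delta=\omega\tau-\pi$ lie in $[-\pi,0]$. Let $z=-\psi$, so that $1-\xi\le z/D$. Since $-\delta\le\gamma(1-\xi)\le0.31z$, we get $\beta\le1.31\sigma$, and hence $\frac34\beta^2\le\frac43\sigma^2$. If $\rho\ge3$, then $\Gamma\ge\frac32-\frac23>\frac34$. If $1\le\rho\le3$, then $\Gamma\ge\frac43\sigma^2$. If $\rho<1$, we use $z-\sin z\le z^2/\pi\le\pi\sigma^2$ and $z\sin z\le4\sigma^2$ to obtain
$$
-w+\mu\sin\psi\le\theta\left(z-\sin z+\frac{z\sin z}D\right)\le2\sigma^2.
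$$
Thus $\Gamma\ge\rho\Gamma\ge2\sigma^2$.

In the remaining cases $\xi\ge1$, so $w\ge0$. We claim that then
\begin{equation}\label{md}
\mu\le0.24+0.36w,\qquad0\le\delta\le1.13w,\qquad\beta\le\sigma+0.565w.
\end{equation}
The first bound follows from (\ref{lin}), and the third from the second. The inequality $\tan\alpha\le\xi\tan\gamma$ gives $\delta\ge0$. For the upper bound on $\delta$, note that $\xi\sin\gamma=\rho\sin\alpha$. If $\alpha\ge\gamma$, then
$$
\delta=(1+w)\frac{\gamma\sin\alpha}{\sin\gamma}-\alpha\le\frac{\gamma w}{\sin\gamma}\le1.13w.
$$
If $\alpha<\gamma$, then
$$
\gamma-\alpha\le\tan\gamma\,\ln\frac{\sin\gamma}{\sin\alpha}=\tan\gamma\,\ln\frac\rho\xi\le(\rho-\xi)\tan\gamma.
$$
Hence $\delta=\gamma(\xi-1)+\gamma-\alpha\le w\tan\gamma\le1.13w$. This proves (\ref{md}).

{\it Case 2: $1\le\xi\le2$ and $w\le0.2$.} Here $\psi\le\psi_1:=D(\xi-1)\le D\le\pi$. If $\psi>0$, then $(\psi_1-\psi)(1-\psi/D)\ge0$ yields
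$$
\mu\sin\psi\le\theta\psi(1+\psi_1/D)\le\theta\psi_1+\theta\psi^2/D\le w+\sigma^2.
$$
For $\psi\le0$ the resulting bound is trivial. Therefore $\rho\Gamma\ge3\sigma^2+w^2/2.4$. By (\ref{md}) and the Cauchy-Schwarz inequality,
$$
\beta^2\le\left(\tfrac13+2.4\cdot0.565^2\right)\rho\Gamma\le1.1\cdot1.2\,\Gamma\le\tfrac43\Gamma.
$$

{\it Case 3: $\xi\ge1$ and $w\ge1.75$.} Since $\mu\le0.36\rho$ and $\rho\ge2.75$,
$$
\left(\frac{3\rho}4+\frac1{2\rho}\right)^2\ge\frac{9\rho^2}{16}+\frac34\ge4+\mu^2.
$$
Thus (\ref{rg}) gives $\Gamma\ge\frac34$.

{\it Case 4: $\xi\ge1$, $w\le1.75$, and either $w\ge0.2$ or $\xi\ge2$.} We have
$$
\rho\left(\Gamma-\tfrac34\beta^2\right)=\frac{9\rho}8+\frac1{2\rho}-\Re(e^{i\psi}U),\qquad U=2-i\mu-\tfrac38\rho e^{i\delta}.
$$
Expanding, and using $\rho^{-2}\ge1-2w$, we find
\begin{equation}\label{c4}
\left(\frac{9\rho}8+\frac1{2\rho}\right)^2-|U|^2\ge
\tfrac{13}4w+\tfrac98w^2-\mu^2-\tfrac32\rho(1-\cos\delta)-\tfrac34\rho\mu\sin\delta.
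\end{equation}
We estimate the three negative terms. First, $\mu^2\le0.49w$. For $0.2\le w\le1.75$ this follows from (\ref{md}), by convexity and evaluation at the endpoints. For $w\le0.2$ and $\xi\ge2$ it follows from $\mu\le2\theta(\xi-1)\le0.72w$. Second, $1-\cos\delta\le\frac34\delta$ gives
$$
\tfrac32\rho(1-\cos\delta)\le1.272\,w(1+w)\le1.53w+\tfrac98w^2.
$$
Third, considering $w\le1$ and $1\le w\le1.75$ separately, we get
$$
\tfrac34\rho\mu\sin\delta\le\tfrac34(1+w)(0.24+0.36w)\min\{1,1.13w\}\le1.03w.
$$
Since $0.49+1.53+1.03<13/4$, the right side of (\ref{c4}) is non-negative. This completes the proof of (\ref{fa}).

Next, $|1+H|^2=(w^2+4\rho\sigma^2)/\rho^2$. If $\rho\ge2$, then $|1+H|\ge\frac12$. If $\rho\le2$, then $\sigma\le0.71|1+H|$ and $|w|\le2|1+H|$. The bounds on $\beta$ found above now give the first part of (\ref{fb}). The second part says that $\mu\le0.36\rho$. It follows from (\ref{md}) for $\xi\ge1$, and from $\rho\ge2/3$ for $\xi\le1$.

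Finally, $H=-1$ requires $w=\sigma=0$. By (\ref{lin}), this is impossible if $h<h_*$. As $H\to0$ at infinity, the last assertion follows. $\Box$
\end{pf}

\section{A Liouville theorem for entire solutions}
We treat three problems together:
\begin{description}
\item[(W)] the equation $\varepsilon^2u''(t)-u'(t)-u(t)+g(u(t-h))=0$, which $u(t)=\phi(ct)$ satisfies for a wave of speed $c=1/\varepsilon$;
\item[(N)] Eq. (\ref{pde}) in a smooth bounded domain with Neumann conditions;
\item[(C)] Eq. (\ref{pde}) in $\R^m$.
\end{description}
In (N) and (C) we put $\varepsilon=0$. In (W) the variable $x$ and all $x$-derivatives are omitted. A solution is called {\it persistent} if it is defined for all $t\in\R$, is bounded, and has a positive infimum. A delay is called {\it admissible} if $h\le h_*(\varepsilon)$ in (W) and (N), and if $h<h_*(0)$ in (C). Our aim is the following property of $g$:
\begin{description}
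\item[{\rm\bf(L)}] In each of the three problems, and for every admissible delay, $u\equiv K$ is the only persistent solution.
\end{description}

Let $\mathcal L=1+\partial_t-\varepsilon^2\partial_t^2-\Delta$. For bounded $f$, denote by $\K f$ the unique bounded entire solution of $\mathcal Lw=f(t-h,x)$. In (N) and (C) it is $\int_0^\infty e^{-s}e^{s\Delta}f(t-h-s)\,ds$. In (W) it is a convolution with a two-sided exponential kernel. In all cases $\K$ preserves positivity and $\K1=1$. Every persistent solution satisfies $u=\K g(u)$.

\begin{lem}\label{range}
Assume {\rm\bf(H)}. If $u$ is persistent and $J=[\inf u,\sup u]$, then $J\subset g(J)$. If $J\subset(0,\infty)$ is any compact interval with $J\subset g(J)$, then $K\in J$. Moreover, $J=\{K\}$ if $a\le1$, and $J\subset I:=[g^2(x_M),g(x_M)]$ if $a>0$.
\end{lem}

\begin{pf}
The first claim follows from $u=\K g(u)$. An interval with $J\subset g(J)$ contains a fixed point, so $K\in J$. For $a\le1$, the point $K$ is globally asymptotically stable for the map $g$ on $(0,\infty)$; this is a well known consequence of Singer's theorem \cite{singer}, see \cite{lr}. Then $J\subset g^n(J)\to\{K\}$.

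Let $a>0$ and $J=[m_1,m_2]$. Clearly $x_M<K\le m_2\le g(x_M)$. If $m_1=K$, then $m_1\ge g^2(x_M)$. Otherwise $g(m_1)>m_1\ge\min\{g(m_1),g(m_2)\}$, so that $m_1\ge g(m_2)\ge g^2(x_M)$. $\Box$
\end{pf}

Thus {\bf(L)} holds for $a\le1$. In the rest of this section, $1<a\le3/2$, the delay is admissible, and $u$ is persistent. Put
\begin{equation}\label{vy}
v=u-K,\qquad y=f(v):=\frac{K-g(K+v)}a,\qquad q=(v-y)y-\tfrac12(v-y)^2.
\end{equation}
Then $f(0)=0$, $f'(0)=1$ and $v=-a\K y$. For small $\eta>0$, let
$$
\chi=e^{-\eta\sqrt{1+t^2}}\ \ \mbox{in (W) and (N)},\qquad
\chi=e^{-\eta\sqrt{1+t^2+|x|^2}}\ \ \mbox{in (C)},
$$
and set
$$
V=\chi v,\qquad Y=\chi y,\qquad Z=\chi y^2.
$$
The norm $\|\cdot\|$ and the scalar product are those of $L^2(dt\,dx)$. Constants in $O(\eta)$ may depend on everything except $\eta$.

A hat denotes the unitary transform given by the Fourier transform in $t$ and the spectral decomposition of $-\Delta$. It turns $\partial_t$ into $i\omega$ and $-\Delta$ into $k\ge0$. On $L^2$, the operator $a\K$ becomes multiplication by $H$, and $\|\K\|\le1$.

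\begin{lem}\label{energy}
For every bounded continuous function $\zeta$,
\begin{equation}\label{comm}
\|\chi\K\zeta-\K(\chi\zeta)\|_{H^1}=O(\eta)\|\chi\zeta\|.
\end{equation}
Furthermore, with $\Gamma$ as in Lemma \ref{freq},
\begin{equation}\label{res}
\|(1+H)\hat Y+(\hat V-\hat Y)\|=O(\eta)\|Y\|,
\end{equation}
\begin{equation}\label{en}
\int\chi^2q+\int\Gamma|\hat Y|^2=O(\eta)\|Y\|^2.
\end{equation}
\end{lem}

\begin{pf}
Put $W=\chi\K\zeta$. The first and second derivatives of $\chi$ are $O(\eta)\chi$, and so is its increment over any fixed time interval. Hence $\mathcal LW=(\chi\zeta)(t-h,x)+F$, where
$$
|F|\le C\eta\left(|\chi\zeta|(t-h,x)+|W|+\varepsilon|W_t|+|\nabla W|\right).
$$
The functions $\K\zeta$, $\varepsilon\partial_t\K\zeta$ and $\nabla\K\zeta$ are bounded, so $F\in L^2$. The symbol of $\mathcal L$ shows that $\mathcal L^{-1}$ is bounded from $L^2$ to $H^1$. Therefore
$$
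\|W-\K(\chi\zeta)\|_{H^1}\le C\eta\left(\|\chi\zeta\|+\|W\|_{H^1}\right),\qquad
\|\K(\chi\zeta)\|_{H^1}\le C\|\chi\zeta\|.
$$
For small $\eta$ these inequalities imply (\ref{comm}).

Taking $\zeta=y$, we obtain $\hat V=-H\hat Y+\hat R$ with $\|R\|_{H^1}=O(\eta)\|Y\|$. This gives (\ref{res}) and $\|V\|\le C\|Y\|$. Let $\Phi(v)=\int_0^vf$. Since $yv_t=\partial_t\Phi(v)$,
$$
(V_t,Y)=\int\chi\chi_t\,(vy-2\Phi(v))=O(\eta)\|V\|^2.
$$
Consequently, up to errors $O(\eta)\|Y\|^2$,
$$
(V-Y,Y)=(V+\vartheta V_t-Y,Y)=-\int\left(1+\Re[(1+i\vartheta\omega)H]\right)|\hat Y|^2,
$$
and $\|V-Y\|^2=\int|1+H|^2|\hat Y|^2$. Since $\int\chi^2q=(V-Y,Y)-\frac12\|V-Y\|^2$, we get (\ref{en}). $\Box$
\end{pf}

We shall use the feedback condition
\begin{equation}\label{F}
(g(u)-K)(u-K)<0,\qquad u\in I\setminus\{K\}.
\end{equation}

\begin{lem}\label{close}
Assume (\ref{F}). If $\|Z\|^2=O(\eta)\|Y\|^2$ as $\eta\to0$, then $u\equiv K$.
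\end{lem}

\begin{pf}
In (W) and (N) we have $\|\chi\|^2=O(1/\eta)$ and $\|Y\|^2\le\|Z\|\,\|\chi\|$. Hence $\|Z\|=O(\sqrt\eta)$. Since $\chi\uparrow1$ as $\eta\downarrow0$, we get $y\equiv0$.

In (C), Lemma \ref{freq} gives $\inf|1+H|>0$. So (\ref{res}) implies $\|Y\|\le C\|V-Y\|$ for small $\eta$. By (\ref{F}) and Lemma \ref{range}, $|v-y|\le Cy^2$. Thus $\|Y\|^2\le C\|Z\|^2=O(\eta)\|Y\|^2$, and again $y\equiv0$. In all cases $v=-a\K y\equiv0$. $\Box$
\end{pf}

We now introduce the pairing. With $\tau$ from Lemma \ref{freq}, write $y_\tau=y(t-\tau,x)$ and
$$
Ty=s=\tfrac12(y+y_\tau),\qquad d=\tfrac12(y-y_\tau).
$$
The symbol of the operator $T$ has modulus $|\cos(\omega\tau/2)|$. Since $y$ is bounded and $\chi_\tau=(1+O(\eta))\chi$, the following equalities hold up to errors $O(\eta)\|Y\|^2$:
\begin{equation}\label{pair}
\begin{gathered}
\|TY\|^2=\int\chi^2s^2,\qquad(Y,Z)=\int\chi^2s(s^2+3d^2),\\
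\|Z\|^2=\int\chi^2(s^4+6s^2d^2+d^4).
\end{gathered}
\end{equation}
Indeed, the last two polynomials are $\frac12(y^3+y_\tau^3)$ and $\frac12(y^4+y_\tau^4)$.

\begin{thm}\label{crit}
Assume {\rm\bf(H)}, (\ref{F}) and $1<a\le3/2$. Suppose that there are $B\in\R$ and $\kappa>3B^2$ such that, in the notation (\ref{vy}),
\begin{equation}\label{Q}
q\ge By^3+\kappa y^4\qquad\mbox{whenever }K+v\in I.
\end{equation}
Then {\rm\bf(L)} holds.
\end{thm}

\begin{pf}
By (\ref{fa}), (\ref{en}) and (\ref{Q}),
$$
\tfrac34\|TY\|^2+B(Y,Z)+\kappa\|Z\|^2\le O(\eta)\|Y\|^2.
$$
Put $Q=s^2+3d^2$. Then $s^4+6s^2d^2+d^4\ge Q^2/9$, and
$$
\tfrac34s^2+BsQ+\tfrac13B^2Q^2=\tfrac34\left(s+\tfrac23BQ\right)^2\ge0.
$$
So (\ref{pair}) gives $(\kappa-3B^2)\|Z\|^2\le O(\eta)\|Y\|^2$, and Lemma \ref{close} applies. $\Box$
\end{pf}

\section{Nicholson's birth function}
For $g(u)=pue^{-u}$ we have $x_M=1$ and $K=\ln p=a+1$.

\begin{lem}\label{nich}
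If $g(u)=pue^{-u}$ and $1<a\le3/2$, then (\ref{F}) and (\ref{Q}) hold, with some $\kappa>3B^2$.
\end{lem}

\begin{pf}
Let $r=1/a\in[\frac23,1)$ and $B=(1-r)/2\in(0,\frac16]$. Then
$$
y=1-e^{-v}+r(1-e^{-v}-ve^{-v})=v-Bv^2-Ev^3,
$$
where
$$
E=\sum_{j\ge0}\frac{(j+2)r-1}{(j+3)!}(-v)^j.
$$
Put $b=B+Ev$ and $\ell=y/v=1-bv$. For $K+v\in I$ we have $v\le e^a-a-1<2$.

{\it Step 1: $\ell\ge1/2$ on $I$.} For $v\ge0$, the function $y$ increases with $r$. At $r=2/3$ it is concave in $v$ and exceeds $1$ at $v=2$. Hence $\ell\ge1/2$ for $0\le v\le2$.

For $v<0$ we must show that $G(u)=g(u)-K-\frac a2(K-u)$ is non-negative on $[g^2(1),K]$. The function $g$ is convex on $[2,K]$, so $G\ge0$ there. As $G$ is concave on $[0,2]$, it suffices to find $u_1\le\min\{1,g^2(1)\}$ with $G(u_1)>0$.

The number $g^2(1)=\exp(2a+1-e^a)$ decreases in $a$. It exceeds $0.77$ for $a\le1.4$, and $0.615$ for $a\le1.5$. For fixed $u\le1$ we have $\partial_aG>G$, so the positivity of $G(u)$ persists as $a$ increases. It remains to note that $G(0.77)>0.01$ at $a=1$, and $G(0.615)>0.01$ at $a=1.4$. This proves Step 1, and with it (\ref{F}).

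{\it Step 2: reduction.} We have $q=\frac12v^2(1-\ell)(3\ell-1)$ and $Bv=1-\ell-Ev^2$. These give the identity
$$
q-By^3=\frac{\Xi(\ell)b^2+E}{\ell}\,y^4,\qquad\Xi(\ell)=\frac{\ell^2+\ell-1/2}{\ell^3}.
$$
By compactness, it is enough to prove that
\begin{equation}\label{goal}
\Xi(\ell)b^2+E>3B^2\ell\qquad\mbox{on }I.
\end{equation}
Note that $\Xi>0$ for $\ell\ge\frac12$. The factorizations
$$
\ell^3\left(\Xi-3+\tfrac32\ell\right)=\tfrac12(\ell-1)^2(3\ell^2-1),\qquad
\ell^3(\Xi-2)=(2\ell-1)\left(\tfrac12-\ell^2\right)
$$
show that
\begin{equation}\label{xi}
\Xi\ge3-\tfrac32\ell\ \ \mbox{for }\ell\ge\tfrac23,\qquad\Xi\ge2\ \ \mbox{for }\tfrac12\le\ell\le\tfrac23.
\end{equation}

{\it Step 3: $0\le v\le2$.} We claim that
\begin{equation}\label{EE}
E>\max_{0\le B'\le1/6}\tfrac32B'^2(1-3B'v)=
\begin{cases}\frac1{24}-\frac v{48},&0\le v\le\frac43,\\[2pt]\frac2{81v^2},&\frac43\le v\le2.\end{cases}
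\end{equation}
Since $\partial_r(v^3E)=v^2/2-1+(1+v)e^{-v}\ge0$, we may take $r=2/3$. For $v\le4/3$, the alternating series gives
$$
E\ge\frac1{18}-\frac v{24}+\frac{v^2}{72}-\frac{7v^3}{2160}
\ge\frac1{18}-\frac v{24}+0.009v^2>\frac1{24}-\frac v{48}.
$$
The last inequality holds because the difference has negative discriminant. On $[\frac43,2]$, the function $v^3E=v-\frac16v^2-\frac53+\frac13(5+2v)e^{-v}$ is concave, since $(1+2v)e^{-v}<1$ there. Its values at the endpoints exceed $0.04$ and $0.07$ respectively, so it is larger than $2v/81$. This proves (\ref{EE}).

In particular $E>0$, $b\ge B$ and $\ell\le1-Bv$. If $\ell\le\frac23$, then (\ref{goal}) is immediate from (\ref{xi}). Otherwise
$$
3B^2\ell-\Xi b^2\le B^2\left(\tfrac92\ell-3\right)\le\tfrac32B^2(1-3Bv)<E.
$$

{\it Step 4: $v=-z<0$.} Now $E\ge\frac1{18}+\frac z{24}$, $b=B-Ez$ and $\ell=1+bz$.

Suppose that $b\le0$. Then $\ell\le1$, and it suffices to show that $E>3B^2$. If not, then $E\le\frac1{12}$ and $z\ge B/E\ge1/(3B)\ge2$. This contradicts the lower bound for $E$.

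Suppose that $b>0$. Put $e_1=E/B^2$ and $\zeta=Ez/B\in(0,1)$. Then
$$
b=B(1-\zeta),\qquad\ell-1=\frac{\zeta(1-\zeta)}{e_1},\qquad e_1\ge36E\ge2+\tfrac32z\ge2+\frac{9\zeta}{e_1}.
$$
If $e_1\ge3.4$, then $3\ell\le3+3/(4e_1)<e_1$, which gives (\ref{goal}). If $e_1\le3.4$, then (\ref{xi}) yields
$$
\frac{\Xi b^2+E}{B^2}-3\ell\ge\tfrac32(1-\zeta)^2+e_1-3-\frac{9\zeta}{2e_1}
\ge\tfrac12-1.7\zeta+\tfrac32\zeta^2>0.\qquad\Box
$$
\end{pf}

\section{Birth functions with negative Schwarzian}
Condition (\ref{Q}) does not follow from $Sg<0$. When $a$ is close to $1$, however, Jensen's inequality locates the spectrum of $y^2$. This lets us estimate the cubic term sharply, and the coefficient that remains is $-Sg(K)/6$.

\begin{thm}\label{schw}
Let $\mathcal G$ be as in Theorem \ref{main2}. There is $a_0\in(1,3/2]$ such that (\ref{F}) and {\rm\bf(L)} hold for all $g\in\mathcal G$ with $1<a\le a_0$.
\end{thm}

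\begin{pf}
Here $o(1)$ denotes a quantity which tends to $0$ as $a\downarrow1$, uniformly in $g\in\mathcal G$, the problem, the admissible delay and the persistent solution.

{\it Step 1: persistent solutions are close to $K$.} The numbers $K$, $x_M$ and $a$ depend continuously on $g\in\mathcal G$. Let $g_n\in\mathcal G$ satisfy $a_n\downarrow1$, and let $J_n\subset g_n(J_n)$ be compact intervals in $(0,\infty)$. By compactness and Lemma \ref{range}, along a subsequence $g_n\to g$ and $J_n\to J$, where $J\subset g(J)$ is a compact interval in $(0,\infty)$. The limit function has $a=1$, so $J=\{K\}$. Thus all such intervals have length $o(1)$, and $\sup|v|=o(1)$.

If $g^2(x_M)\le x_M$, then $I\subset g(I)$ and $I\supset[x_M,K]$. This is impossible for $a$ near $1$, because $K-x_M$ stays away from zero. Hence $g$ decreases on $I$, and (\ref{F}) holds.

Taylor's formula for $f^{-1}$ gives
$$
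v=y+By^2+(A+o(1))y^3,\qquad A-B^2=-\tfrac16Sg(K).
$$
On the compact set $\{g\in\mathcal G:a\ge1\}$, the numbers $A$ and $B$ are bounded, and $A-B^2$ has a positive lower bound. We also obtain
\begin{equation}\label{s1}
\int\chi^2q=B(Y,Z)+\left(A-\tfrac12B^2+o(1)\right)\|Z\|^2.
\end{equation}

Suppose now that $u\not\equiv K$. By Lemma \ref{close}, $\eta\|Y\|^2/\|Z\|^2\to0$ along some sequence $\eta\to0$. Fix $\eta$ so far along this sequence that each of the finitely many errors $O(\eta)\|Y\|^2$ used below is at most $(a-1)\|Z\|^2$, and each error $O(\eta)\|Y\|$ or $O(\eta)\|Z\|$ is at most $(a-1)\|Z\|$.

{\it Step 2: the spectrum of $Z$ lies where $H$ is close to $1$.} Since $v=-a\K y$, Jensen's inequality gives
$$
y^2\le(1+o(1))v^2\le(1+o(1))\K(y^2).
$$
Multiply by $\chi^2y^2$, integrate, and use (\ref{comm}). We get $(Z,\K Z)\ge(1-o(1))\|Z\|^2$. As $\|\K\|\le1$, this implies $\|Z-\K Z\|=o(1)\|Z\|$. Thus
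\begin{equation}\label{s2}
\|(1-H)\hat Z\|=o(1)\|Z\|.
\end{equation}
By (\ref{res}) and the expansion of $v$, we have $\|(1+H)\hat Y+B\hat Z\|=o(1)\|Z\|$. Hence the function $W=Y+\frac12BZ$ satisfies
\begin{equation}\label{s3}
\|(1+H)\hat W\|=o(1)\|Z\|.
\end{equation}

{\it Step 3: the cubic term.} By (\ref{fb}) and (\ref{s3}), $\|TW\|=o(1)\|Z\|$. In particular, $\|TY\|\le(\frac12|B|+o(1))\|Z\|$, and therefore $\int\chi^2|s|^3=o(1)\|Z\|^2$. Since $s(s^2+3d^2)=3s\,T(y^2)-2s^3$, formula (\ref{pair}) gives $(Y,Z)=3(TY,TZ)+o(1)\|Z\|^2$. Consequently,
\begin{equation}\label{s4}
B(Y,Z)=-\tfrac32B^2\|TZ\|^2+o(1)\|Z\|^2\ge\left(-\tfrac32B^2+o(1)\right)\|Z\|^2.
\end{equation}

{\it Step 4: the quadratic term.} By (\ref{s2}), there is a positive $\delta=o(1)$ with $\|(1-H)\hat Z\|\le\delta^2\|Z\|$. Let $\Sigma=\{|H-1|\le\delta\}$. Then $\int_\Sigma|\hat Z|^2\ge(1-\delta^2)\|Z\|^2$. By (\ref{s3}), $\int_\Sigma|\hat W|^2=o(1)\|Z\|^2$. The second part of (\ref{fb}) shows that $\Gamma=4+o(1)$ on $\Sigma$. Since $\Gamma\ge0$ everywhere,
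\begin{equation}\label{s5}
\int\Gamma|\hat Y|^2\ge\int_\Sigma\Gamma\left|\hat W-\tfrac12B\hat Z\right|^2\ge(B^2+o(1))\|Z\|^2.
\end{equation}

Inserting (\ref{s1}), (\ref{s4}) and (\ref{s5}) into (\ref{en}), we obtain
$$
(A-B^2+o(1))\|Z\|^2\le0.
$$
Since $Z\ne0$, this is a contradiction when $a$ is close enough to $1$. $\Box$
\end{pf}

\section{Existence of travelling fronts and global stability}
By Lemma \ref{range}, Theorem \ref{crit}, Lemma \ref{nich} and Theorem \ref{schw}, the functions in Theorems \ref{main1} and \ref{main2} have property {\bf(L)}. They also satisfy (\ref{F}) when $a>1$. We combine this with three known results.

\begin{description}
\item[(a)] \cite{ma,tt} Under {\bf(H)}, for each $c\ge c_*$ there is a positive bounded wave profile with $\phi(-\infty)=0$ and $\liminf_{t\to+\infty}\phi(t)>0$. There is no front with $c<c_*$.
\item[(b)] \cite[Theorem 3]{ttt} Assume {\bf(H)}, $a>0$ and (\ref{F}). Suppose that
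$$
\Delta_\varepsilon(z)=1+z-\varepsilon^2z^2+ae^{-zh},\qquad\varepsilon=1/c,
$$
has a zero in $\Re z>0$ besides its unique positive real zero. Then there is no front of speed $c$.
\item[(c)] \cite{tz} For the increasing birth function $g_-(u)=pu/(1+Cu)$, $C>0$, every solution of (\ref{pde}) in $\R^m$ satisfies $\liminf_{t\to\infty}\inf_{|x|\le ct}u(t,x)>0$ for each $c<c_*$.
\end{description}

\noindent{\bf Proof of Theorems \ref{main1} and \ref{main2}.}
We first locate the zeros of $\Delta_\varepsilon$ for $a>1$ and $\varepsilon\ge0$. Those in $\Re z\ge0$ are bounded uniformly in $h$. Imaginary zeros occur only at $\pm i\omega_0$, for $h=h_*(\varepsilon)+2\pi j/\omega_0$, $j=0,1,\dots$ They are simple, and at each of them
$$
\Re\frac1{z'(h)}=\frac1{\omega_0}\,\frac d{d\omega}\ln|1+\varepsilon^2\omega^2+i\omega|\,\Big|_{\omega=\omega_0}>0.
$$
So all crossings are from left to right. Hence $\Delta_\varepsilon$ has non-real zeros in $\Re z>0$ whenever $h>h_*(\varepsilon)$.

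(i) There is no front for $c<c_*$ by (a), and none for $c>c^*$ by (b). Let $c_*\le c\le c^*$, so that $h\le h_*(1/c)$, and take the profile given by (a). Its derivative is bounded. Hence, for any $t_n\to+\infty$, a subsequence of $\phi(c(\cdot+t_n))$ converges locally uniformly to a persistent solution of (W). By {\bf(L)} the limit is $K$. Thus $\phi(+\infty)=K$.

(ii) If $h>h_*(0)$, then $K$ is unstable already for (\ref{dde}). Let $h\le h_*(0)$. For any $M>\max g$ and all sufficiently small $\delta>0$, we have $g([\delta,M])\subset[\delta,M]$. By the maximum principle and the method of steps, solutions with data in $[\delta,M]$ stay there.

These solutions converge to $K$ uniformly in $x$ and in the data. Otherwise, parabolic estimates would provide time shifts converging to a persistent solution of (N) different from $K$. Together with continuous dependence on the data, this uniform convergence gives the stability of $K$. Finally, every solution is bounded and eventually positive in $\overline\Omega$. It therefore lies in some $[\delta,M]$ on a whole delay interval, and so converges to $K$.

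(iii) If $\inf u(0,\cdot)>0$, then $u\ge e^{-h}\inf u(0,\cdot)$ for $0\le t\le h$. The argument of (ii) then applies, with shifts in both $t$ and $x$.

In general, choose $C$ so that $g\ge g_-$ on $[0,\sup u]$. Comparison and (c) show that, for $c<c'<c_*$, the solution is bounded away from zero on $|x|\le c't$ for large $t$. If $t_n\to\infty$ and $|x_n|\le ct_n$, a subsequence of $u(\cdot+t_n,\cdot+x_n)$ therefore converges to a persistent solution of (C). This solution is $K$ by {\bf(L)}. $\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{stab}.}
Put $z=\nu\cdot x+ct$. For small $\epsilon_0>0$, the function $e^{\lambda z-\epsilon_0t}$ is a supersolution of $w_t=\Delta w-w+pw(t-h,x)$. We have $|g'|\le p$, which also holds for Nicholson's function. So the method of steps gives, as in \cite{st},
$$
|u(t,x)-\phi(z)|\le C_1e^{\lambda z-\epsilon_0t},\qquad t\ge0.
$$
This proves uniform convergence on every half-space $z\le z_0$.

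It also shows that $u$ has a positive lower bound on the strip $-ch\le z\le0$ for $t\ge t_0$, if $t_0$ is large. Next, $u(t)\ge e^{-t}e^{t\Delta}u(0)$, so $u$ has a positive lower bound on $z\ge0$, $t_0\le t\le t_0+h$. Choose $\delta>0$ below both bounds and such that $g\ge\delta$ on $[\delta,\sup u]$. The maximum principle in the region $z>0$, applied on successive delay intervals, gives $u\ge\delta$ there for all $t\ge t_0$.

Now let $t_n\to\infty$ and $z_n=\nu\cdot x_n+ct_n\to+\infty$. A subsequence of $u(\cdot+t_n,\cdot+x_n)$ converges to a persistent solution of (C), that is, to $K$. Since $\phi(z_n)\to K$ as well, the convergence is uniform in $\R^m$. $\Box$

\end{document}
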